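\documentclass[11pt]{article}

\usepackage[hmargin={2.3cm},vmargin=2cm,a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\setlist[enumerate]{label=(\alph*)}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ei}{\mathsf{ei}}
\newcommand{\es}{\mathsf{es}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\mover}{\overline{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short proofs of (un-)boundedness of transition fronts for the
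  parabolic Anderson model and the randomized F-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Černý, Drewitz and Schmitz showed that the transition front of the
  randomized Fisher-KPP equation can become logarithmically wide, whereas the
  front of the parabolic Anderson model has bounded width. We give short
  proofs of both results. For the Fisher-KPP equation, one explicit
  subsolution and one explicit supersolution replace the coupling of branching
  Brownian motions. The argument covers the same potentials and gives more: the
  solution is close to $1$ at a logarithmic distance to the right of a point
  where it is close to $0$. For the parabolic Anderson model, the main step is
  to exchange two Brownian paths at their first meeting.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $(\xi(x))_{x\in\R}$ be a positive stationary process on a probability space
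$(\Omega,\F,\P)$. This article concerns the shape of the solution to
\begin{equation*}
  \label{eq:KPP}\tag{F-KPP}
  \begin{split}
    w_t(t,x)&=\tfrac12 w_{xx}(t,x)+\xi(x)\,F(w(t,x)),\qquad t>0,\ x\in\R,\\
    w(0,\cdot)&=\mathds{1}_{(-\infty,0]},
  \end{split}
\end{equation*}
where the standard example of the non-linearity is $F(w)=w(1-w)$. The
assumptions on $\xi$ and $F$ are listed in Section~\ref{sec:model}.

For constant $\xi$ the equation goes back to Fisher \cite{Fis37} and to
Kolmogorov, Petrovskii and Piscunov \cite{KPP37}. In that case $w$ approaches a
traveling wave, so it drops from $1-\varepsilon$ to $\varepsilon$ over a
distance that stays bounded in time. Černý, Drewitz and Schmitz \cite{CDS23}
discovered that a random $\xi$ can destroy this property. They also showed that
the property survives for the linearized equation, the parabolic Anderson model
\begin{equation*}
  \label{eq:PAM}\tag{PAM}
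  \begin{split}
    u_t(t,x)&=\tfrac12 u_{xx}(t,x)+\xi(x)\,u(t,x),\qquad t>0,\ x\in\R,\\
    u(0,\cdot)&=u_0.
  \end{split}
\end{equation*}
Our aim is to prove both statements by elementary means.

\section{Model and results}
\label{sec:model}

The setting is that of \cite{CDS23}. The conditions on the potential are the
following.
\begin{itemize}[leftmargin=4.5em]
  \item[(H\"OL)] The paths of $\xi$ are H\"older continuous.
  \item[(BDD)] $0<\ei:=\operatorname{ess\,inf}\xi(0)
    <\operatorname{ess\,sup}\xi(0)=:\es<\infty$.
  \item[(STAT)] The law of $\xi$ is invariant under spatial shifts.
  \item[(MIX)] Write $\F_j=\sigma(\xi(z):z\le j)$ and
    $\F^k=\sigma(\xi(z):z\ge k)$. There is a continuous non-increasing $\psi$
    with $\sum_k\psi(k)<\infty$ such that, for $k-j$ large enough,
    $|\E[X\mid\F^k]-\E[X]|\le\psi(k-j)\E[|X|]$ for all integrable
    $\F_j$-measurable $X$, and likewise with $\F_j$ and $\F^k$
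    interchanged.\footnote{In \cite{CDS23} the inequality is written for all
      $j\le k$. Taken literally at $j=k$, it would force $\xi(0)$ to take
      finitely many values, which excludes the example of \cite{CDS23} itself.
      We therefore read it as a condition on large gaps.}
\end{itemize}
The non-linearity has the form
\begin{equation*}
  \label{eq:PROB}\tag{PROB}
  F(y)=(1-y)-\sum_{k\ge1}p_k(1-y)^k,\qquad y\in[0,1],
\end{equation*}
where $(p_k)_{k\ge1}$ is a probability distribution with mean $2$ and finite
variance. For fixed $\delta'\in(0,1)$ and $C'>1$, the class
$\mathcal I_{\mathrm{PAM}}$ consists of the measurable $u_0$ with
$\delta'\mathds 1_{[-\delta',0]}\le u_0\le C'\mathds 1_{(-\infty,0]}$.

The result on \eqref{eq:PAM} involves two velocities. The first is defined
through the Lyapunov exponent; see \cite{DS22}, and \cite[Chapter~VII]{Fr85} for
its origin. For $u_0\in\mathcal I_{\mathrm{PAM}}$, $\P$-a.s.,
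\begin{equation}
  \label{eq:lyapunov}
  \lim_{t\to\infty}t^{-1}\ln u(t,vt)=\Lambda(v)
  \qquad\text{locally uniformly in } v\ge0.
\end{equation}
Here $\Lambda$ is non-random, concave and independent of $u_0$, it satisfies
$\Lambda(0)=\es$, and it has a unique zero $v_0>0$. For the second velocity, let
$B$ be a Brownian motion started from $x$ under $P_x$, let $H_y$ be its hitting
time of $y$, and put
\begin{equation}
  \label{eq:defZ}
  Z_\eta(x):=E_x\Big[\exp\Big\{\int_0^{H_0}(\xi(B_s)-\es+\eta)\diff s\Big\}\Big],
  \qquad L(\eta):=\E[\ln Z_\eta(1)],\qquad x>0,\ \eta<0.
\end{equation}
The function $L$ is an average of logarithmic moment generating functions, and
is smooth, increasing and convex. With $v_c:=1/L'(0-)\ge0$, the relevant
condition is
\begin{equation*}
  \label{eq:VEL}\tag{VEL}
  v_0>v_c.
\end{equation*}

The fronts are located by
\begin{align*}
  m^{\varepsilon}(t)&:=\sup\{x\in\R:w(t,x)\ge\varepsilon\},&
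  m^{\varepsilon,-}(t)&:=\inf\{x\ge0:w(t,x)\le\varepsilon\},\\
  \mover^{M}(t)&:=\sup\{x\in\R:u(t,x)\ge M\},&
  \mover^{M,-}(t)&:=\inf\{x\ge0:u(t,x)\le M\}.
\end{align*}

\begin{definition}
  The transition front of $w$ is \emph{uniformly bounded} if, for each
  $\varepsilon\in(0,\frac12)$, there is $C_\varepsilon<\infty$ such that $\P$-a.s.\
  $m^\varepsilon(t)-m^{1-\varepsilon,-}(t)\le C_\varepsilon$ for large $t$. That
  of $u$ is \emph{uniformly bounded} if, for all $0<\varepsilon<M$, there is
  $C_{\varepsilon,M}<\infty$ such that $\P$-a.s.\
  $\mover^\varepsilon(t)-\mover^{M,-}(t)\le C_{\varepsilon,M}$ for large $t$.
\end{definition}

The next three theorems contain Theorems~2.2, 2.3 and~2.4 of \cite{CDS23},
respectively. We begin with the linear equation.

\begin{theorem}
  \label{thm:PAM}
  Under \textup{(H\"OL), (BDD), (STAT), (MIX)} and \eqref{eq:VEL}, the transition
  front of the solution to \eqref{eq:PAM} is uniformly bounded. One can take
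  $C_{\varepsilon,M}=C\ln(2M/\varepsilon)$, with $C$ depending only on the law of
  $\xi$, and in particular not on $u_0\in\mathcal I_{\mathrm{PAM}}$.
\end{theorem}

The principal result concerns the non-linear equation.

\begin{theorem}
  \label{thm:KPP}
  Whenever $0<2\ei<\es$, there is a potential satisfying \textup{(H\"OL), (BDD),
  (STAT)} and \textup{(MIX)} for which the following holds $\P$-a.s. For all
  $\delta,\varepsilon\in(0,1)$ there are positive sequences
  $x_n,t_n\in\Theta(n)$ and $\varphi(n)\in\Theta(\ln n)$ such that, for all
  $n\in\N$,
  \begin{equation}
    \label{eq:main}
    w(t_n,x_n)=\delta\qquad\text{and}\qquad
    w(t_n,x_n+\varphi(n))\ge1-\varepsilon.
  \end{equation}
  In particular, $\delta=w(t_n,x_n)\le w(t_n,x_n+\varphi(n))+\varepsilon$, and
  the transition front of the solution to \eqref{eq:KPP} is not uniformly
  bounded.
\end{theorem}

Theorem~2.3 of \cite{CDS23} has $\delta-\varepsilon$ in place of $1-\varepsilon$
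in \eqref{eq:main}. With the stronger bound, non-monotonicity needs no separate
argument, and it holds for every $\varepsilon<1$ rather than for some small
$\varepsilon$.

\begin{theorem}
  \label{thm:nonmon}
  For the same potential, $\P$-a.s., for every $\varepsilon\in(0,1)$ there are
  positive sequences $t_n',l_n',r_n'\in\Theta(n)$ with $l_n'<r_n'$ and
  $r_n'-l_n'\in\Theta(\ln n)$ such that
  $w(t_n',l_n')\le w(t_n',r_n')-\varepsilon$ for all $n\in\N$.
\end{theorem}

\subsection{Discussion and previous results}
\label{sec:discussion}

In \cite{CDS23}, unboundedness is proved by coupling two branching Brownian
motions in random environment, using six types of particles. The analysis of the
coupling relies on large deviations for branching Brownian motion and on a limit
theorem for multi-type branching processes. A further argument then gives
non-monotonicity. We keep the potential of \cite{CDS23} and the Borel--Cantelli
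argument that locates long stretches on which $\xi=\ei$. The rest is replaced by
the deterministic Proposition~\ref{prop:ignition}, whose proof uses only the
comparison principle and the heat kernel.

The mechanism behind that proposition is known. Jumps of KPP fronts into
favorable regions were studied by Freidlin \cite[Chapter~VI]{Fr85}. The closest
argument to ours is due to Nolen, Roquejoffre, Ryzhik and Zlato\v s
\cite[Section~3]{NRRZ12}, who rule out transition fronts among entire solutions
in a medium with one strong localized inhomogeneity. We take our plan from them:
fast growth in a favorable patch forces the solution to have been small
earlier, a lower bound carries this information away from the patch, and an
exponential supersolution concludes. Here the plan is carried out for the Cauchy
problem on a finite stretch, with no information about the medium outside it. It
is also shortened. All lower bounds come from one moving subsolution of the
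classical type (cf.\ \cite{AW78}), so no spreading theorem is needed, and the
inequality $w\le w^{1/\lambda}$ avoids splitting space-time into regions.

Hamel and Nadin \cite{HN21} use related sub- and supersolutions to obtain level
sets of linear diameter, for small levels, in a deterministic medium. They need
stretches with $\xi=\ei$ that are much longer than their distance from the
origin, and these do not occur under our assumptions. Drewitz, Hanigk and Hartung
\cite{DHH26} construct media with power-law diameters, and treat the critical
case $\es=2\ei$, by a fine analysis of branching Brownian motion. Liang, Xu, Zhou
and Zhou \cite{LXZZ26} find unbounded widths in almost periodic media for slowly
decaying initial data; their Lemma~3.2 is a growth estimate similar to the case
$v=0$ of Lemma~\ref{lem:sub} below. In the opposite direction, transition fronts
exist when $\es<2\ei$ \cite{Zl12}, and fronts have bounded width for ignition
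non-linearities \cite{NR09}.

For \eqref{eq:PAM}, the proof in \cite{CDS23} goes through a perturbation lemma
that rests on sharp estimates for hitting times under tilted measures and on
concentration inequalities. We prove only the one-sided bound that the theorem
requires. The quantities \eqref{eq:defZ} are those of \cite{DS22,CDS23}, and the
exchange of paths is the device of Karlin and McGregor \cite{KM59}. The related
Sturmian principle was applied to \eqref{eq:KPP} by Černý, Drewitz and Oswald
\cite{CDO25}. The only result on random media that we import is the first order
asymptotics \eqref{eq:lyapunov}, which defines $v_0$. It plays no role in
Theorems~\ref{thm:KPP} and~\ref{thm:nonmon}.

\bigskip
\noindent\emph{Organization of the article:} Section~\ref{sec:prelim} collects
standard facts. Theorem~\ref{thm:PAM} is proved in Section~\ref{sec:PAM}, and
Theorems~\ref{thm:KPP} and~\ref{thm:nonmon} in Section~\ref{sec:KPP}. These two
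sections are independent of each other.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Feynman-Kac representation and comparison}

The solution to \eqref{eq:PAM} is
\begin{equation}
  \label{eq:FK}
  u(t,x)=E_x\Big[\exp\Big\{\int_0^t\xi(B_s)\diff s\Big\}\,u_0(B_t)\Big].
\end{equation}
By \eqref{eq:PROB}, $F$ is concave and $C^1$ on $[0,1]$, with $F(0)=F(1)=0$ and
$F'(0)=1$. Hence $f(\theta):=F(\theta)/\theta$ is positive on $(0,1)$, and
\begin{equation}
  \label{eq:F}
  f(\theta)\,y\le F(y)\le y\quad\text{for }0\le y\le\theta,
  \qquad\qquad \lim_{\theta\downarrow0}f(\theta)=1.
\end{equation}
The solution $w$ to \eqref{eq:KPP} takes values in $[0,1]$, is classical for
$t>0$, and is continuous up to $t=0$ except at $x=0$. We use the parabolic
comparison principle in its usual form: on a rectangle or parallelogram in
space-time, a subsolution stays below a supersolution if it does so on the
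bottom and the two sides. Since $0\le\xi F(w)\le\es\,w$, we also have
\begin{equation}
  \label{eq:heat}
  E_x[w(t,B_s)]\le w(t+s,x)\le e^{\es\,s}E_x[w(t,B_s)],\qquad s,t\ge0,\ x\in\R.
\end{equation}

\subsection{A Harnack inequality}

We include the proof of the following standard estimate, since we need it down
to $t=0$.

\begin{lemma}
  \label{lem:harnack}
  If $t>0$, $x\ge0$ and $|y-x|\le R$, then
  $w(t+2,y)\ge3^{-1/2}e^{-\es-R^2/2}\,w(t,x)$.
\end{lemma}

\begin{proof}
  Put $t_0=\max\{t-1,0\}$ and $\sigma=t+2-t_0\in[2,3]$. By \eqref{eq:heat},
  \[
    w(t,x)\le e^{\es}E_x[w(t_0,B_1)]\qquad\text{and}\qquad
    w(t+2,y)\ge E_y[w(t_0,B_\sigma)].
  \]
  For $t<1$, the first inequality uses $P_x(B_t\le0)\le P_x(B_1\le0)$, which
  holds as $x\ge0$. Since $(y-z)^2/(2\sigma)\le(x-z)^2/2+R^2/2$ for all $z$, the
  density of $B_1$ under $P_x$ is at most $\sqrt3\,e^{R^2/2}$ times that of
  $B_\sigma$ under $P_y$.
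\end{proof}

\section{Boundedness of the front for PAM}
\label{sec:PAM}

\subsection{A decay estimate}

Theorem~\ref{thm:PAM} will follow from exponential decay of $u(t,\cdot)$ to the
right of $vt$, for any $v>v_c$.

\begin{proposition}
  \label{prop:decay}
  For every $v>v_c$ there are a constant $c>0$ and a $\P$-a.s.\ finite time
  $\mathcal T$ such that, for all $u_0\in\mathcal I_{\mathrm{PAM}}$,
  \[
    u(t,x+h)\le2e^{-ch}\,u(t,x)\qquad\text{for all }t\ge\mathcal T,\ x\ge vt,\ h\ge0.
  \]
\end{proposition}

The next lemma reduces this to an estimate in which $u$ does not appear. Let
$Z_\eta(x,t)$ be the expectation defining $Z_\eta(x)$ in \eqref{eq:defZ},
restricted to the event $\{H_0>t\}$.

\begin{lemma}
  \label{lem:swap}
  For $\eta<0$, $t>0$ and $0<x\le y$, we have
  $u(t,y)\,Z_\eta(x,t)\le u(t,x)\,Z_\eta(y)$.
\end{lemma}

\begin{proof}
  Let $X$ and $Y$ be independent Brownian motions started from $x$ and $y$, and set
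  \[
    W(X,Y):=u_0(X_t)\exp\Big\{\int_0^t\xi(X_s)\diff s
      +\int_0^{H_0(Y)}(\xi(Y_s)-\es+\eta)\diff s\Big\}.
  \]
  By \eqref{eq:FK}, the right-hand side of the claim is $E[W(X,Y)]$. As $u_0$
  vanishes on $(0,\infty)$, the left-hand side is $E[W(Y,X);A]$, where
  $A=\{H_0(X)>t,\ Y_t\le0\}$.

  Obtain $(X',Y')$ from $(X,Y)$ by exchanging the two paths after their first
  meeting time $\sigma$. By the strong Markov property, the two pairs have the
  same law. On $A$ we have $\sigma<t$, and $Y\ge X>0$ on $[0,\sigma]$. Therefore
  $X'_t=Y_t$ and $H_0(Y')=H_0(X)>t$. Moreover,
  $\xi(X'_s)+\xi(Y'_s)=\xi(X_s)+\xi(Y_s)$ for $s\le t$, and $Y'_s=X_s$ for
  $s\ge t$. Thus $W(Y,X)=W(X',Y')$ on $A$, and so
  $E[W(Y,X);A]\le E[W(X',Y')]=E[W(X,Y)]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
  The strong Markov property at $H_x$, together with
  $E_{x+h}[e^{-aH_x}]=e^{-h\sqrt{2a}}$, gives
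  \begin{equation}
    \label{eq:Zdecay}
    e^{-h\sqrt{2(\es+|\eta|)}}\le Z_\eta(x+h)/Z_\eta(x)\le e^{-h\sqrt{2|\eta|}}.
  \end{equation}
  It also shows that $\ln Z_\eta(n)$, $n\in\N$, is the sum of the first $n$ shifts
  of the bounded random variable $\ln Z_\eta(1)$. The unit shift is ergodic by
  (MIX). So Birkhoff's theorem and \eqref{eq:Zdecay} yield
  $x^{-1}\ln Z_\eta(x)\to L(\eta)$ $\P$-a.s.\ as $x\to\infty$.

  Since $L'(0-)>1/v$, we can fix $\eta'<\eta<0$ with
  $L(\eta)-L(\eta')>(\eta-\eta')/v$. If $x\ge vt$, then
  $e^{\eta H_0}\le e^{(\eta-\eta')x/v}e^{\eta'H_0}$ on $\{H_0\le t\}$. Hence
  \[
    Z_\eta(x)-Z_\eta(x,t)\le e^{(\eta-\eta')x/v}Z_{\eta'}(x)\le\tfrac12Z_\eta(x),
  \]
  where the last inequality holds $\P$-a.s.\ for all large $x$. For such $x$,
  Lemma~\ref{lem:swap} gives $u(t,x+h)\le2u(t,x)Z_\eta(x+h)/Z_\eta(x)$. By
  \eqref{eq:Zdecay}, the claim holds with $c=\sqrt{2|\eta|}$.
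\end{proof}

\subsection{Proof of Theorem~\ref{thm:PAM}}

Fix $v\in(v_c,v_0)$, so that $\min_{[0,v]}\Lambda>0$. Apply \eqref{eq:lyapunov} to
$\delta'\mathds 1_{[-\delta',0]}$, the smallest element of
$\mathcal I_{\mathrm{PAM}}$. It shows that $\P$-a.s., for large $t$ and all
$u_0\in\mathcal I_{\mathrm{PAM}}$, we have $u(t,\cdot)>M$ on $[0,vt]$. Thus
Proposition~\ref{prop:decay} applies to every $x\ge0$ with $u(t,x)\le M$, and
gives $u(t,x+h)<\varepsilon$ for all $h>c^{-1}\ln(2M/\varepsilon)$. Taking the
infimum over such $x$, we obtain
$\mover^\varepsilon(t)\le\mover^{M,-}(t)+c^{-1}\ln(2M/\varepsilon)$. \qed

\section{Unbounded transition front for the randomized F-KPP equation}
\label{sec:KPP}

Throughout this section $0<2\ei<\es$. We show that a favorable patch of fixed
size, placed at the end of a long unfavorable stretch, fills up before the front
reaches it.

\subsection{The potential}

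Let $(\omega^i)_{i\in\Z}$ be a Poisson point process of intensity $1$ on $\R$. Let
$\chi:[0,\infty)\to[0,1]$ be Lipschitz and non-increasing, equal to $1$ on $[0,1]$
and to $0$ on $[2,\infty)$. As in \cite{CDS23}, define
\begin{equation}
  \label{eq:xi}
  \xi(x):=\ei+(\es-\ei)\sup_{i\in\Z}\chi(|x-\omega^i|).
\end{equation}
This potential is Lipschitz and stationary, and $\xi(0)$ takes each of its
extreme values $\ei$ and $\es$ with positive probability. The $\sigma$-algebras
$\F_j$ and $\F^k$ are independent for $k-j\ge4$. Hence (H\"OL), (BDD), (STAT) and
(MIX) hold. The configuration we need is
\begin{equation}
  \label{eq:pattern}
  \xi=\ei\ \text{ on }[r-\ell,r-2R],\qquad\xi=\es\ \text{ on }[r-R,r+R].
\end{equation}

\begin{lemma}
  \label{lem:pot}
  Fix an integer $R\ge2$ and put $\ell_n=\frac12\ln n$. Then $\P$-a.s., for all
  large $n$, there is $r_n\in[n,2n]$ such that \eqref{eq:pattern} holds with
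  $r=r_n$ and $\ell=\ell_n$.
\end{lemma}

\begin{proof}
  For \eqref{eq:pattern} it suffices that $[r-\ell_n-2,r-R)$ contains no Poisson
  point, while each interval $[r+j,r+j+1)$, $j=-R,\dots,R-1$, contains one. For
  large $n$, this event has probability at least $cn^{-1/2}$ with
  $c=(1-e^{-1})^{2R}$, and these events are independent for $r=n+k\ln n$,
  $0\le k\le n/\ln n$. The probability that none of them occurs is at most
  $\exp\{-c\sqrt n/\ln n\}$. This is summable, so the Borel--Cantelli lemma applies.
\end{proof}

\subsection{A moving subsolution}

In this subsection $\xi$ is any H\"older continuous function with values in
$[\ei,\es]$. The following lemma supplies all the lower bounds we need.

\begin{lemma}
  \label{lem:sub}
  For $\theta\in(0,1)$ and $R>0$ there is $c=c(\theta,R,\es)\in(0,\theta]$ with the
  following property. Let $t>0$ and $x,v,s\ge0$. Suppose that $\xi\ge a>0$ on
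  $[x-R,x+vs+R]$, and that
  \begin{equation}
    \label{eq:kappa}
    \kappa\le af(\theta)-\frac{v^2}2-\frac{\pi^2}{8R^2}.
  \end{equation}
  Then
  \begin{equation}
    \label{eq:sub}
    w(t+2+s,x+vs)\ge e^{-vR}\min\{\theta,\ c\,e^{\kappa s}w(t,x)\}.
  \end{equation}
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:harnack}, there is $c\in(0,\theta]$ such that
  $w(t+2,\cdot)\ge c\,w(t,x)$ on $[x-R,x+R]$. Put
  $A=\min\{\theta e^{-\kappa s},c\,w(t,x)\}$. For $\sigma\in[0,s]$ and
  $z:=y-x-v\sigma\in[-R,R]$, define
  \[
    \underline w(\sigma,y):=A\,e^{\kappa\sigma}\,e^{-v(z+R)}\cos\frac{\pi z}{2R}.
  \]
  Then $0\le\underline w\le Ae^{\kappa\sigma}\le\theta$, because the last
  inequality holds at $\sigma=0$ and at $\sigma=s$. Differentiating, and using
  \eqref{eq:kappa} and \eqref{eq:F},
  \[
    \underline w_\sigma-\tfrac12\underline w_{yy}
    =\Big(\kappa+\frac{v^2}2+\frac{\pi^2}{8R^2}\Big)\underline w
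    \le af(\theta)\,\underline w\le\xi(y)F(\underline w).
  \]
  Moreover, $\underline w$ vanishes for $z=\pm R$, and
  $\underline w(0,\cdot)\le A\le w(t+2,\cdot)$. By comparison,
  $\underline w(\sigma,y)\le w(t+2+\sigma,y)$. At $\sigma=s$ and $z=0$, this is
  \eqref{eq:sub}.
\end{proof}

Two familiar properties of \eqref{eq:KPP} follow at once.

\begin{corollary}
  \label{cor:basic}
  \begin{enumerate}
    \item For $\theta_1,\theta_2\in(0,1)$ there is
      $s_0=s_0(\theta_1,\theta_2,\ei,\es,F)$ such that, for all $t>0$ and $x\ge0$,
      $w(t,x)\ge\theta_1$ implies $w(t+s_0,x)\ge\theta_2$.
    \item For $\delta\in(0,1)$ and $x>0$, there is a first time $\tau_\delta(x)$ at
      which $w(\cdot,x)=\delta$, and $\tau_\delta(x)\in\Theta(x)$ as $x\to\infty$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  (a) Use Lemma~\ref{lem:sub} with $\theta=\theta_2$, $a=\ei$ and $v=0$. For $R$
  large, \eqref{eq:kappa} allows some $\kappa>0$. Now take $s$ large.

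  (b) Use Lemma~\ref{lem:sub} with $\theta=\frac12$ and $a=\ei$, and with $v>0$ so
  small and $R$ so large that $\kappa=0$ is allowed. Since $w(1,0)\ge\frac12$ by
  \eqref{eq:heat}, we get $\inf_{x\ge0}w(3+x/v,x)>0$. By (a) and the continuity of
  $w(\cdot,x)$, the time $\tau_\delta(x)$ exists and is at most $x/v+C$. The lower
  bound follows from $w(t,x)\le e^{\es\,t}P_x(B_t\le0)\le e^{(\es+1/2)t-x}$.
\end{proof}

\subsection{Ignition ahead of the front}

The key estimate is deterministic. It says that, until the patch around $r$ has
filled up, the solution is exponentially small at a point well to the left of it.

\begin{proposition}
  \label{prop:ignition}
  There are $\gamma\in(0,\frac12)$ and $R_0<\infty$, depending only on $\ei$, $\es$
  and $F$, such that for all $R\ge R_0$ and $\varepsilon\in(0,1)$ there is
  $C<\infty$ with the following property. If $\xi:\R\to[\ei,\es]$ is H\"older
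  continuous and satisfies \eqref{eq:pattern} with $r>\ell\ge2R/\gamma$, then for
  all $T>0$,
  \[
    w(T,r)\le1-\varepsilon\quad\Longrightarrow\quad
    w(T,r-\gamma\ell)\le Ce^{-\sqrt{2\ei}\,\gamma\ell}.
  \]
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem~\ref{thm:KPP}]
  Take $\xi$ from \eqref{eq:xi}, fix an integer $R\ge\max\{R_0,2\}$, and let
  $r_n,\ell_n$ be as in Lemma~\ref{lem:pot}. Set
  \[
    \varphi(n):=\gamma\ell_n,\qquad x_n:=r_n-\varphi(n),\qquad t_n:=\tau_\delta(x_n).
  \]
  Then $\varphi(n)\in\Theta(\ln n)$, and $x_n,t_n\in\Theta(n)$ by
  Corollary~\ref{cor:basic}(b). For large $n$ we have
  $w(t_n,x_n)=\delta>Ce^{-\sqrt{2\ei}\,\gamma\ell_n}$, so
  Proposition~\ref{prop:ignition} forces $w(t_n,r_n)>1-\varepsilon$. This is
  \eqref{eq:main} for large $n$, and a shift of the index gives it for all $n$.
  Finally, for $\delta=\frac12$ and $\varepsilon<\frac12$, \eqref{eq:main} implies
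  $m^\varepsilon(t_n)-m^{1-\varepsilon,-}(t_n)\ge\varphi(n)\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ignition}]
  Passing to $w(t/(2\ei),x/\sqrt{2\ei})$, we may assume that $\ei=\frac12$, and
  hence $\es>1$. Fix $\lambda\in(1,\es)$ and put
  \[
    \gamma:=\frac{(\lambda-1)^2}{8\lambda^2},\qquad
    \kappa_1:=\lambda-(1-2\gamma)\lambda^2
    =\frac12-\frac{\lambda^2}2-\frac{(\lambda-1)^2}4.
  \]
  We have the strict inequalities $\lambda<\es$ and
  $\kappa_1<\frac12-\frac{\lambda^2}2<0$. So by \eqref{eq:F} we can fix $\theta$
  small and $R_0$ large such that, for $R\ge R_0$, condition \eqref{eq:kappa} holds
  for both
  \[
    (a,v,\kappa)=(\es,0,\lambda)\qquad\text{and}\qquad
    (a,v,\kappa)=(\tfrac12,\lambda,\kappa_1).
  \]
  Suppose that $w(T,r)\le1-\varepsilon$. The constants $C_i$ below depend only on
  $\es$, $F$, $R$ and $\varepsilon$.

  \smallskip\noindent\emph{Step 1: the patch.} We claim that
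  \begin{equation}
    \label{eq:step1}
    w(t,r)\le C_1e^{\lambda(t-T)}\qquad\text{for all }t>0.
  \end{equation}
  Take $s_0$ from Corollary~\ref{cor:basic}(a) with $\theta_1=\theta$ and
  $\theta_2=1-\varepsilon/2$, and let $s=T-s_0-2-t$. If $s<0$, then
  \eqref{eq:step1} follows from $w\le1$. If $s\ge0$, then the choice of $s_0$ and
  Lemma~\ref{lem:sub} with the first triple give
  \[
    \theta>w(T-s_0,r)\ge\min\{\theta,\ c\,e^{\lambda s}w(t,r)\}.
  \]
  Thus $w(t,r)\le c^{-1}e^{-\lambda s}$, which proves \eqref{eq:step1}.

  \smallskip\noindent\emph{Step 2: to the left of the patch.} Let $0\le d\le r$.
  Apply Lemma~\ref{lem:sub} with the second triple, $x=r-d$ and $s=d/\lambda$.
  Since $\kappa_1<0$ and $c\le\theta$, the minimum in \eqref{eq:sub} equals its
  second entry. Together with \eqref{eq:step1}, this gives
  \[
    w(t,r-d)\le C_2\,e^{-\kappa_1d/\lambda}\,w(t+2+d/\lambda,r)
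    \le C_3\,e^{\lambda(t-T+(1-2\gamma)d)}.
  \]
  Now $w\le w^{1/\lambda}$, because $0\le w\le1$ and $\lambda>1$. Therefore
  \begin{equation}
    \label{eq:step2}
    w(t,r-d)\le C_4\,e^{t-T+(1-2\gamma)d}\qquad\text{for all }t>0,\ 0\le d\le r.
  \end{equation}

  \smallskip\noindent\emph{Step 3: the stretch.} On $[r-\ell,r-2R]$ we have
  $\xi=\frac12$, so $w_t\le\frac12w_{xx}+\frac12w$ there. The function
  \[
    \overline w(t,r-d):=C_4\,e^{t-T}\big(e^{4R-d}+e^{d-2\gamma\ell}\big),
    \qquad 2R\le d\le\ell,
  \]
  solves $\overline w_t=\frac12\overline w_{xx}+\frac12\overline w$. By
  \eqref{eq:step2}, its first term dominates $w$ at $d=2R$, and its second term
  dominates $w$ at $d=\ell$. At time $0$, $w$ vanishes on the stretch, as
  $r-\ell>0$. Hence $w\le\overline w$ by comparison. At $t=T$ and $d=\gamma\ell$,
  this reads
  \[
    w(T,r-\gamma\ell)\le C_4(e^{4R}+1)\,e^{-\gamma\ell}.\qedhere
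  \]
\end{proof}

\subsection{Non-monotonicity of the solution}

\begin{proof}[Proof of Theorem~\ref{thm:nonmon}]
  Apply Theorem~\ref{thm:KPP} with both of its parameters equal to
  $(1-\varepsilon)/2$, and set $t_n'=t_n$, $l_n'=x_n$ and $r_n'=x_n+\varphi(n)$.
  Then $w(t_n',l_n')=(1-\varepsilon)/2$ and $w(t_n',r_n')\ge(1+\varepsilon)/2$.
\end{proof}

\begin{thebibliography}{NRRZ12}

\bibitem[AW78]{AW78}
D.~G. Aronson and H.~F. Weinberger.
Multidimensional nonlinear diffusion arising in population genetics.
\emph{Adv. Math.}, 30:33--76, 1978.

\bibitem[\v{C}DO25]{CDO25}
J.~Černý, A.~Drewitz, and P.~Oswald.
On the tightness of the maximum of branching Brownian motion in random environment.
\emph{Ann. Probab.}, 2025. arXiv:2212.12390.

\bibitem[\v{C}DS23]{CDS23}
J.~Černý, A.~Drewitz, and L.~Schmitz.
(Un-)bounded transition fronts for the parabolic Anderson model and the randomized
F-KPP equation.
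\emph{Ann. Appl. Probab.}, 33:2342--2373, 2023. Theorem numbers refer to
arXiv:2102.01049 (February 2021).

\bibitem[DHH26]{DHH26}
A.~Drewitz, P.~Hanigk, and L.~Hartung.
Sublinear power-law growth of level set diameters in heterogeneous F-KPP equations.
arXiv:2611.03332, 2026.

\bibitem[DS22]{DS22}
A.~Drewitz and L.~Schmitz.
Invariance principles and log-distance of F-KPP fronts in a random medium.
\emph{Arch. Ration. Mech. Anal.}, 246, 2022. arXiv:2102.01047.

\bibitem[Fis37]{Fis37}
R.~A. Fisher.
The wave of advance of advantageous genes.
\emph{Ann. Eugenics}, 7:355--369, 1937.

\bibitem[Fre85]{Fr85}
M.~Freidlin.
\emph{Functional Integration and Partial Differential Equations}.
Princeton University Press, 1985.

\bibitem[HN21]{HN21}
F.~Hamel and G.~Nadin.
Diameters of the level sets for reaction-diffusion equations in nonperiodic slowly
varying media.
arXiv:2105.08359, 2021.

\bibitem[KM59]{KM59}
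S.~Karlin and J.~McGregor.
Coincidence probabilities.
\emph{Pacific J. Math.}, 9:1141--1164, 1959.

\bibitem[KPP37]{KPP37}
A.~Kolmogorov, I.~Petrovskii, and N.~Piscunov.
\'Etude de l'\'equation de la diffusion avec croissance de la quantit\'e de mati\`ere
et son application \`a un probl\`eme biologique.
\emph{Bull. Univ. \'Etat Moscou, S\'er. Internat. A}, 1:1--25, 1937.

\bibitem[LXZZ26]{LXZZ26}
X.~Liang, L.~Xu, Q.~Zhou, and T.~Zhou.
An upper bound for the mean speed of transition fronts and unbounded front widths
for Fisher--KPP equations in almost periodic media.
arXiv:2609.30760, 2026.

\bibitem[NR09]{NR09}
J.~Nolen and L.~Ryzhik.
Traveling waves in a one-dimensional heterogeneous medium.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 26:1021--1047, 2009.

\bibitem[NRRZ12]{NRRZ12}
J.~Nolen, J.-M. Roquejoffre, L.~Ryzhik, and A.~Zlato\v s.
Existence and non-existence of Fisher-KPP transition fronts.
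\emph{Arch. Ration. Mech. Anal.}, 203:217--246, 2012. arXiv:1012.2392.

\bibitem[Zla12]{Zl12}
A.~Zlato\v s.
Transition fronts in inhomogeneous Fisher-KPP reaction-diffusion equations.
\emph{J. Math. Pures Appl.}, 98:89--102, 2012.

\end{thebibliography}

\end{document}
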